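\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{definition}{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{remark}{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{remarks}{\smallskip\noindent{\bf Remarks\/}.}{\smallskip\par}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1\/}.}{{ $\Box$}\smallskip\par}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
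\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}

\title{Indices of a 1-form on all level sets as the rank and the signature
of one family of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction {\rm (singular versus smooth level sets)}}

Several authors have extended the Eisenbud--Levine--Khimshiashvili signature
formula (\cite{EL}, \cite{Kh}) to singular varieties (\cite{MvS}, \cite{GM},
\cite{Sz}, \cite{EG1}). Let a real map $f:(\CC^n,0)\to(\CC^k,0)$ define an
isolated complete intersection singularity ({\bf icis}) of dimension $d$. Let
$\omega$ be a real 1-form with an algebraically isolated singular point on it,
of complex index $L$. W.~Ebeling and S.~M.~Gusein-Zade \cite[Theorem~3]{EG1}
constructed a family of symmetric $L\times L$-matrices depending analytically on
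$\eps\in(\CC^k,0)$. These matrices are nondegenerate off the discriminant
$\Sigma$ of $f$. For real $\eps\notin\Sigma$ their signature is
\begin{equation}\label{eqMain}
\sum_{P\in V_\eps}\ind_P\omega=\ind_0\omega+\chi(V_\eps)-1,
\end{equation}
where $V_\eps$ is the real level set. Both sides of (\ref{eqMain}) make sense
for $\eps\in\Sigma$, but there the theorem gives no information. The forms
arising at $\eps=0$ were studied in \cite{EG2}. As noted in \cite{EG3}, their
signatures were not related to indices.

We show that the restriction $\eps\notin\Sigma$ can be removed without enlarging
the matrices. {\em There is an analytic family of symmetric $L\times L$-matrices
whose signature is {\rm(\ref{eqMain})} for every real $\eps$, and whose rank, for
every real $\eps$, is the sum of the complex radial indices of $\omega$ on the
complex level set} (Theorem~\ref{thMain}). The essential part is a family, of
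size the Milnor number, whose rank is the middle Betti number of the complex
level set and whose signature is $\chi(V_\eps)-1$. It is a higher-dimensional
analogue of Hermite's form, which counts the distinct complex and real roots of
a polynomial. We obtain it from a statement about constructible sheaves
(Theorem~\ref{thSheaf}).

We also determine how little a family can degenerate if (\ref{eqMain}) is
required only off $\Sigma$. Let $\delta$ be the equation of the discriminant.
The family of \cite{EG1} turns out to have determinant $\delta^{d-1}$, up to a
unit. We give an explicit family of the same size whose determinant is a unit
for $d$ odd and a unit times $\delta$ for $d$ even (Theorem~\ref{thDet}). This
is best possible.

The closest earlier result covering singular fibres seems to be that of
A.~Parusi\'nski and Z.~Szafraniec \cite{PS}: the Euler characteristic of the
fibres of a real algebraic map is a sum of signs of polynomials. It does not tie
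the number of polynomials, or the rank of the corresponding diagonal form, to
the complex fibres. The idea of studying such Euler characteristics through
complex conjugation and commuting monodromies is due to C.~McCrory and
A.~Parusi\'nski \cite{MP}.

One property of the family of \cite{EG1} is not retained in general. The
matrices of Theorem~\ref{thMain} may degenerate at {\em non-real} points outside
of $\Sigma$. We exclude this for deformations of hypersurface singularities, and
for an arbitrary {\bf icis} only at the cost of tripling the size.

\section{Indices of a 1-form on singular level sets}

Let $f=(f_1,\dots,f_k):(\CC^n,0)\to(\CC^k,0)$ be real and define an {\bf icis}
$V_\CC$ of dimension $d=n-k\ge1$ with Milnor number $\mu$. Let
$\omega=\sum A_jdx_j$ be a real analytic 1-form without zeros on
$V_\CC\setminus\{0\}$. For small $\eps$, let $V_{\CC,\eps}$ be the part of
$f^{-1}(\eps)$ in a fixed Milnor ball. For $\eps$ real, let
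$V_\eps=V_{\CC,\eps}\cap\RR^n$. The critical space $C_f$ is defined by the
$k\times k$-minors of $df$. The $0$-th Fitting ideal of $f_*\cO_{C_f}$ is
principal \cite[Chapter~4]{L}. We let $\delta$ be a real generator of it, so that
$\Sigma=\{\delta=0\}$.

The singular points of $\omega$ on a level set are its zeros and the singular
points of the level set. We recall their indices from \cite{EG1} and \cite{EGS}.

\begin{definition}
The {\em complex index} $\ind_{\CC,P}\omega$ is the number of zeros of $\omega$,
with multiplicities, on the Milnor fibre of $(V_{\CC,\eps},P)$. The {\em complex
radial index} is $\ind^{\rm rad}_{\CC,P}\omega=\ind_{\CC,P}\omega-\mu_P$, where
$\mu_P$ is the Milnor number of $(V_{\CC,\eps},P)$. For $P$ real, modify
$\omega$ in a small neighbourhood of $P$ in $V_\eps$ so that it becomes radial
near $P$. The {\em (real) index} $\ind_P\omega$ is $1$ plus the sum of the
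indices of the zeros so created.
\end{definition}

We put $L=\ind_{\CC,0}\omega$. By \cite[Theorem~1]{EG1}, $L$ is the colength of
the ideal generated by the $f_i$ and the maximal minors of the
$(k+1)\times n$-matrix $\Phi$ with rows $\omega,df_1,\dots,df_k$. Cohomology is
taken with complex coefficients, and $\sigma$ denotes the $\CC$-linear map
induced on it by the conjugation of $\CC^n$. Let
$b(\eps)=\dim H^d(V_{\CC,\eps})$.

\begin{proposition}\label{prSum}
For all small $\eps$ one has $b(\eps)=\mu-\sum_P\mu_P$ and
$$
\sum_{P\in V_{\CC,\eps}}\ind^{\rm rad}_{\CC,P}\omega=L-\mu+b(\eps).
$$
For all small real $\eps$ the equality {\rm(\ref{eqMain})} holds, and
$$
\chi(V_\eps)-1=(-1)^d\tr\bigl(\sigma\mid H^d(V_{\CC,\eps})\bigr).
$$
\end{proposition}

\begin{proof}
The Milnor fibre of a $d$-dimensional {\bf icis} is a bouquet of $d$-spheres,
and a $d$-dimensional Stein space has no cohomology above degree $d$. Take
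$\eps'\notin\Sigma$ close to $\eps$, and let $F_P$ be the Milnor fibres at the
singular points of $V_{\CC,\eps}$. The exact sequence of vanishing cycles shows
that $V_{\CC,\eps}$ has reduced cohomology only in degree $d$, and it reduces to
\begin{equation}\label{eqVan}
0\to H^d(V_{\CC,\eps})\to H^d(V_{\CC,\eps'})\to\bigoplus_PH^d(F_P)\to0.
\end{equation}
Counting the zeros on $V_{\CC,\eps'}$ gives $\sum_P\ind_{\CC,P}\omega=L$. This
proves the first two formulae.

The boundaries of the $V_\eps$ form a trivial family, along which $\omega$ has no
zeros. Attach a cone to the boundary and apply the Poincar\'e--Hopf formula
\cite[Proposition~1]{EG1}. It follows that $\sum_P\ind_P\omega-\chi(V_\eps)$ does
not depend on $\eps$, which gives (\ref{eqMain}). The last formula is the
Lefschetz formula for the conjugation of $V_{\CC,\eps}$.
\end{proof}

\begin{proposition}\label{prIneq}
One has $|\ind_0\omega|\le L-\mu$ and $\ind_0\omega\equiv L-\mu\pmod2$.
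\end{proposition}

\begin{proof}
Add to $\omega$ a small generic real 1-form with constant coefficients. The new
form $\omega'$ has only nondegenerate zeros on $V_{\CC,0}\setminus\{0\}$, say
$\nu$ of them. The linear function $\ell=\omega'(0)$ does not vanish on any limit
of tangent spaces of $V_\CC$ at $0$. Hence the linear homotopy from $\omega'$ to
$d\ell$ has no zeros in a punctured neighbourhood of $0$, and the two forms have
the same indices at $0$.

Let $\mu'$ be the Milnor number of $V_\CC\cap\{\ell=0\}$. The L\^e--Greuel
formula gives $\ind_{\CC,0}d\ell=\mu+\mu'$, so $L-\mu=\mu'+\nu$. By \cite{EGS},
$\ind_0d\ell=1-\chi(V_0\cap\{\ell=-\eta\})$ for small $\eta>0$. Up to sign, this
is the trace of an involution of a space of dimension $\mu'$. Finally,
$\ind_0\omega-\ind_0d\ell$ is a sum of terms $\pm1$ over the real points among
the $\nu$ zeros, and the non-real ones come in pairs.
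\end{proof}

\section{A family of quadratic forms with the least degeneration}

Introduce variables $y_0,\dots,y_k$ and put
$$
g_j=y_0A_j+\sum_{i=1}^ky_i\frac{\partial f_i}{\partial x_j},\qquad j=1,\dots,n.
$$
For $i\ge1$, let $M_i$ be the part of degree $i$ of
$\cO_{\CC^n,0}[y_0,\dots,y_k]/(g_1,\dots,g_n)$, that is, the $i$-th symmetric
power of the cokernel of $\Phi$. Let $M_0$ be the quotient of $\cO_{\CC^n,0}$ by
the maximal minors of $\Phi$.

\begin{theorem}\label{thDet}
Let $j=\lfloor(d-1)/2\rfloor$. Then $M_j$ is a free $\cO_{\CC^k,0}$-module of
rank $L$. It carries a real symmetric bilinear form $R$ such that:\newline
1) $\det R$ is a unit for $d$ odd, and a unit times $\delta$ for $d$ even;\newline
2) for real $\eps\notin\Sigma$, the signature of $R_\eps$ is {\rm(\ref{eqMain})}.
\end{theorem}

\begin{remark}
The duality between $M_i$ and $M_{d-1-i}$ behind this theorem is classical
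\cite[A2.6]{E}. Related dualities appear in \cite{vSW} and \cite{EU}. We express
it by residues in order to control signs.
\end{remark}

\begin{proof}
Replace $f$ by $f+ax$ and $\omega$ by $\omega+\sum a_j'dx_j$, where the
$k\times n$-matrix $a$ and the vector $a'$ are new parameters. Let $T$ be the
germ of the space of triples $(\eps,a,a')$. We construct $R$ over $T$ and then
set $a=a'=0$. The modules $M_i$ and the Fitting ideals commute with this
restriction.

Now $\Phi$ is a submersion from the $(x,a,a')$-space to the space of matrices.
So the space $Z$ defined by its maximal minors has codimension $d$, and the locus
$Z'=\{\rk\Phi<k\}$ has codimension $2d+2$. The space $Z$ is finite over $T$ and
has the same dimension as $T$. Thus the image of $Z'$ in $T$ has codimension at
least $2$. Let $T^\circ$ be its complement.

For $0\le i\le d$, the module $M_i$ has a free resolution of length $d$
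\cite[Theorem~A2.10]{E}. It is therefore Cohen--Macaulay, and hence free over
$\cO_T$. Over $T^\circ$ the cokernel of $\Phi$ is an invertible $\cO_Z$-module.
There $Z$ is identified with the subspace $\{g_1=\dots=g_n=0\}$ of the product of
the $(x,a,a')$-space with $\PP^k$, and $M_i$ with $\cO(i)|_Z$. In particular all
these modules have the same rank as $M_0$, namely $L$.

The fibres of $Z$ over $T^\circ$ are zero-dimensional complete intersections in
$\CC^n\times\PP^k$. For $\varphi\in M_{d-1}$ put
$$
\lambda(\varphi)=(-1)^k\sum\Res
\begin{bmatrix}
\varphi\,dx_1\wedge\dots\wedge dx_n\wedge
\sum_i(-1)^iy_i\,dy_0\wedge\dots\widehat{dy_i}\dots\wedge dy_k\\
g_1,\ \dots,\ g_n,\ f_1-\eps_1,\ \dots,\ f_k-\eps_k
\end{bmatrix},
$$
where the sum is over the points of the fibre. This is well defined, because the
degree in $y$ is $(d-1)+(k+1)-n=0$. The function $\lambda(\varphi)$ is
holomorphic on $T^\circ$, and so on $T$. By local duality the pairing
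$\lambda(\varphi\psi)$ between $M_i$ and $M_{d-1-i}$ is perfect over $T^\circ$.
Its determinant has no zeros in codimension one, so the pairing is perfect over
$T$.

For $\varphi,\psi\in M_j$ define
$$
R(\varphi,\psi)=\lambda(\varphi\psi)\quad(d\mbox{ odd}),\qquad
R(\varphi,\psi)=\lambda(y_0\varphi\psi)\quad(d\mbox{ even}).
$$
For $d$ odd, 1) has just been proved. For $d$ even, $\det R$ is a unit times the
determinant of $y_0:M_j\to M_{j+1}$. The cokernel of this map is the $(j+1)$-th
symmetric power of the cokernel of $df$. Over $T^\circ$ the latter is locally
cyclic, hence locally isomorphic to $\cO_{C_f}$. Thus $\det R$ and $\delta$
generate the same ideal on $T^\circ$, and therefore on $T$.

Let $\eps\notin\Sigma$ be real. Then $y_0\ne0$ on the fibre, and we set $y_0=1$.
The form $(-1)^kR_\eps$ is the orthogonal sum, over the zeros $P$ of $\omega$ on
$V_{\CC,\eps}$, of the residue forms of the map $(x,y)\mapsto(g,f-\eps)$. A pair
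of conjugate zeros contributes signature $0$. A real zero contributes the local
degree of this map (\cite{EL}, \cite{Kh}). A change of the coordinates $x$
transforms $x$ and $g$ by matrices whose determinants have the same sign. So we
may assume $f-\eps=(x_1,\dots,x_k)$ near $P$. The map is then
$$
(A_1+y_1,\dots,A_k+y_k,A_{k+1},\dots,A_n,x_1,\dots,x_k),
$$
and its degree is $(-1)^k\ind_P\omega$. This proves 2).
\end{proof}

\begin{remarks}
{\bf 1)} The family of \cite{EG1} is the form $\lambda(y_0^{d-1}\varphi\psi)$ on
$M_0$, since the Jacobian of $(g,f-\eps)$ is $(-1)^k$ times the normalized Hessian
used there. The argument above shows that its determinant is a unit times
$\delta^{d-1}$.\newline
{\bf 2)} For $d$ even, $\chi(V_\eps)$ jumps by $\pm2$ across a real point of
$\Sigma$ over which $f$ has a single fold. For a versal $f$ such points are
Zariski dense in $\Sigma$, and $\delta$ is reduced. Hence $\delta$ divides the
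determinant of every analytic family satisfying 2).
\end{remarks}

\section{Quadratic forms associated with a constructible sheaf}

Let $B$ be a ball centred at $0\in\CC^k$, let $\cO=\cO_B$, and let
$\cA=\RR\{\eps_1,\dots,\eps_k\}$. In this section $\Sigma$ is any proper analytic
subset of $B$. For a holomorphic germ $w$ put
$w^*(\eps)=\overline{w(\bar\eps)}$. Objects fixed by $*$ are called {\em real}.
We consider a subsheaf $\cF\subset\cO^m$ of $\CC$-vector spaces with the
following properties.
\begin{itemize}
\item[(F1)] $\cF$ is constructible for a complex analytic stratification, and it
is locally constant off $\Sigma$.
\item[(F2)] For every $\eps$, the evaluation $\cF_\eps\to\CC^m$,
$w\mapsto w(\eps)$, is injective.
\item[(F3)] Along every holomorphic arc $(\CC,0)\to B$ not contained in $\Sigma$,
the multivalued sections of $\cF$ have moderate growth, and the eigenvalues of
their monodromy are roots of unity.
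\item[(F4)] $\cF^*=\cF$, and $\cF$ carries a $\CC$-linear involution $\sigma$
which covers the conjugation of $B$ and commutes with $*$.
\end{itemize}

\begin{theorem}\label{thSheaf}
There is a symmetric $m\times m$-matrix $\beta$ over $\cA$ such that, for all
small real $\eps$,
$$
\rk\beta(\eps)=\dim\cF_\eps,\qquad\sgn\beta(\eps)=\tr(\sigma\mid\cF_\eps).
$$
\end{theorem}

We replace these conditions by a stronger one which is convex in $\beta$. All
statements below are meant in a small neighbourhood of the origin. The constants
$c,C>0$ and the integers $N\ge1$ may change from line to line.

Let $\eps$ be real. A linear function $u$ on $\cF_\eps$ {\em has sign $\pm$} if
$u(w^*)=\overline{u(w)}$ and $u(\sigma w)=\pm u(w)$ for all $w$. Let
$W^\pm_\eps\subset\RR^m$ consist of the values $w(\eps)$ of the real
$w\in\cF_\eps$ with $\sigma w=\pm w$. Put $U^\pm_\eps=(W^\mp_\eps)^\perp$. For
$u\in U_\eps^\pm$, the function $w\mapsto\langle u,w(\eps)\rangle$ has sign $\pm$.
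For a finite list $s=(s_i)$ of real vector functions, put
$\|u\|_s^2=\sum_i\langle u,s_i(\eps)\rangle^2$.

\begin{definition}
An element $g\in\cA$ is {\em admissible} if there are a finite list $s$ in
$\cA^m$ with $\cF\subset\cW:=\sum\cO s_i$ and a symmetric matrix $\beta$ over
$\cA$ such that
\begin{equation}\label{eqAdm}
\pm\beta(\eps)(u,u)\ge g(\eps)^2\|u\|_s^2
\qquad\mbox{for all real $\eps$ and all $u\in U^\pm_\eps$.}
\end{equation}
\end{definition}

\begin{lemma}\label{lmIdeal}
The admissible elements form an ideal. If $1$ is admissible, then
Theorem~\ref{thSheaf} holds.
\end{lemma}

\begin{proof}
Clearly $0$ is admissible, and so is every multiple of an admissible element. Let
$g_1,g_2$ be admissible, with data $(\cW_1,\beta_1)$ and $(\cW_2,\beta_2)$. Take
real generators $s$ of the coherent sheaf $\cW_1\cap\cW_2$. The seminorm
$\|\cdot\|_s$ is bounded by a multiple of each of the two given seminorms. So
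(\ref{eqAdm}) holds for $g_1+g_2$ with $\beta=C(\beta_1+\beta_2)$.

Now let $g=1$ and fix $\eps$. By (F2), $W^+\cap W^-=0$, and $\dim W^\pm$ are the
dimensions of the eigenspaces of $\sigma$ on $\cF_\eps$. Hence $U^++U^-=\RR^m$.
Put $U^0=U^+\cap U^-$. A vector of $U^0$ is isotropic for $\beta$, and $\beta$ is
semidefinite on both $U^+$ and $U^-$. Therefore $U^0\subset\ker\beta$. If
$u\notin U^0$, then $\|u\|_s>0$, because $\cF\subset\cW$. So $\pm\beta$ is
positive definite on $U^\pm/U^0$. These two spaces are complementary in
$\RR^m/U^0$ and have dimensions $\dim W^\pm$.
\end{proof}

It remains to show that no prime ideal contains all admissible elements. For
this we need three lemmas about a fixed prime ideal $\gp\subset\cA$.

Let $Y$ be the complex zero set of $\gp$, let $e=\dim Y$, and let $\rho$ be the
sum of the squares of generators of $\gp$. After a real linear change of
coordinates, the projection of $\CC^e\times\CC^{k-e}$ makes $Y$ a finite branched
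covering of $\CC^e$. Choose $h\in\cA\setminus\gp$ divisible by the discriminant
of a linear primitive element of this covering, and such that $\cF$ is locally
constant on $Y^\circ=Y\setminus\{h=0\}$. Every multiple of $h$ outside of $\gp$
has these properties too. By the local parametrization theorem:
\begin{itemize}
\item $Y^\circ$ is smooth and unramified over $\CC^e$;
\item real weakly holomorphic germs on $Y$ lie in $(\cA/\gp)[1/h]$;
\item a point $y\in Y^\circ$ is at distance at least $c|h(y)|$ from the other
points of $Y$ in its fibre.
\end{itemize}

The symbol $\Lambda$ stands for any factor $C|h(\eps)|^{-N}$, and inequalities
containing it are meant where $h\ne0$. We use the Nullstellensatz in this form: a
section of a coherent sheaf which vanishes off $\{h=0\}$ is annihilated by a power
of $h$ near any compact set.

A {\em horn} is a set
$$
\{\,y+t:\ y\in Y^\circ,\ t\in0\times\CC^{k-e},\ |t|<c|h(y)|^N\,\}.
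$$
We take $c$ so small that $y$ is the unique point of $Y$ nearest to $y+t$ in its
fibre, and that $|h(y+t)-h(y)|\le|h(y)|/2$. At a real point of a horn, $y$ and $t$
are then real.

\begin{lemma}\label{lmHorn}
1) There are $c$ and $N$ such that, for $y\in Y^\circ$, every element of $\cF_y$
extends to a section of $\cF$ over the ball of radius $c|h(y)|^N$ about $y$.\newline
2) There is an integer $a\ge1$ such that $|t|^a\le C\rho$ at the real points of
every horn. At the real points outside of a horn one has $1\le\Lambda\rho$.
\end{lemma}

\begin{proof}
1) Take a subanalytic triangulation compatible with the strata and with
$Y^\circ$. Let $\Delta\subset Y^\circ$ be an open simplex with open star
${\rm St}\,\Delta$. The map $\Gamma({\rm St}\,\Delta,\cF)\to\cF_y$ is bijective
for $y\in\Delta$ \cite[\S8.1]{KS}. Since $\cF|_{Y^\circ}$ is locally constant, it
is bijective for all $y\in Y^\circ\cap{\rm St}\,\Delta$. The function
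$\max_\Delta{\rm dist}(y,\CC^k\setminus{\rm St}\,\Delta)$ is continuous and
subanalytic on $Y$, and positive on $Y^\circ$. By the \L ojasiewicz inequality it
is at least $c|h|^N$.

2) Let $\vartheta(\eps)$ be the distance from $\eps$ to the nearest point of $Y$
in its fibre. This function is continuous and subanalytic, and it vanishes at the
real zeros of $\rho$. So $\vartheta^a\le C\rho$ at real points, for some $a$. In
a horn $\vartheta=|t|$, and outside of a horn $\vartheta\ge c|h|^N$.
\end{proof}

From now on all horns are so thin that 1) applies. By Hironaka's theorem for
$\cA/\gp$, there is an ideal ${\mathfrak b}=(b_0,b_1,\dots)$ of $\cA/\gp$, without
zeros on $Y^\circ$, whose blow-up $\pi:\widetilde Y\to Y$ is smooth and on which
$D=\{h\circ\pi=0\}$ has simple normal crossings. At a real point the branches of
$D$ are given by real coordinates. A horn is parametrized by
$$
\Psi(z,\tau)=\pi(z)+h(\pi(z))^N\tau,\qquad z\in\widetilde Y\setminus D,\quad
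\tau\in0\times\CC^{k-e},\ |\tau|<c.
$$
This map is locally biholomorphic, and it extends holomorphically to $z\in D$.
So, for generic $\tau$, it sends a generic disc transversal to $D$ to an arc not
contained in $\Sigma$. By Lemma~\ref{lmHorn} and (F3), the monodromy of
$\cF|_{Y^\circ}$ around each branch of $D$ is quasi-unipotent.

Let $\cV$ be the flat holomorphic bundle on $Y^\circ$ with fibres $\cF_y$. Near
$p\in\widetilde Y$, let $z_1,z_2,\dots$ be equations of the branches of $D$, and
let $G$ be the space of multivalued sections of $\cF|_{Y^\circ}$. Then
$G=\bigoplus G_\alpha$, where the $j$-th monodromy acts on $G_\alpha$ as
$\exp2\pi i(\alpha_j+J_j)$. Here $\alpha_j\in{\mathbb Q}/{\mathbb Z}$, and the
$J_j$ are commuting nilpotent operators. For $0\ne w\in G_\alpha$, let
$\nu_j(w)$ be the largest $i$ with $J_j^iw\ne0$. We use multi-index notation and
put $z^{-J}=\exp(-\sum J_j\log z_j)$. For $w\in G_\alpha$ and
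$w'\in G_{\alpha'}$ consider the single-valued sections
\begin{align*}
&z^\kappa z^{-J}w,&&\kappa\ge0,&&\kappa+\alpha\equiv0;\\
&z^\kappa(z^{-J}w)\otimes(z^{-J}w'),&&\kappa\ge\nu(w)+\nu(w'),&&
\kappa+\alpha+\alpha'\equiv0.
\end{align*}
The subspaces $\ker J_j^i$ are stable under all the monodromies. Hence the
modules generated by these two sets do not change when $z_j$ is multiplied by a
unit, and their descriptions at neighbouring points agree. They define $*$-stable
coherent sheaves $\widetilde\cV$ and $\cD$ on $\widetilde Y$, which extend $\cV$
and $\cV\otimes\cV$. The first one is Deligne's extension \cite{D}. A section of
$\cV$ is called {\em moderate} if it extends to a section of $\widetilde\cV$ near
$\pi^{-1}(0)$.

\begin{lemma}\label{lmGeneric}
There are real moderate sections $v_1,\dots,v_q$ generating $\cV$ and elements
$c_{ij}=c_{ji}\in\cA[1/h]$ such that
$$
\pm\sum c_{ij}(y)\,u(v_i(y))\,u(v_j(y))\ \ge\ \sum u(v_i(y))^2
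$$
for all real $y\in Y^\circ$ and all linear functions $u$ on $\cF_y$ of sign $\pm$.
\end{lemma}

\begin{proof}
For a section $\eta$ of $\cV\otimes\cV$ write $\eta(u)=(u\otimes u)(\eta)$. Put
$\bar w=\sigma w^*$. This is an antilinear automorphism of $\cF$ over the identity
of $B$. So it maps $G_\alpha$ to $G_{-\alpha}$ and preserves $\nu$. If $u$ has
sign $\pm$, then $u(w)u(\bar w)=\pm|u(w)|^2$.

We first work near a real point $p\in\widetilde Y$. On each real orthant choose
branches of the $\log z_j$. This identifies the stalks with $G$. Choose a finite
set $E\subset\bigcup G_\alpha\setminus\{0\}$ which contains a basis of every
subspace $G_\alpha\cap\bigcap_j\ker J_j^{i_j}$. Put
$$
|u|_z^2=\sum_{w\in E}|z^{\nu(w)}u(w)|^2,\qquad
\eta_p=\sum_{w\in E}z^{2\nu(w)}(z^{-J}w)\otimes(z^{-J}\bar w)\in\cD_p.
$$
For each fixed nonzero $w\in G_\alpha$ one has $|z^{\nu(w)}u(w)|\le C|u|_z$. Also
$\nu(J^\gamma w)\le\nu(w)-\gamma$ whenever $J^\gamma w\ne0$. Expanding $z^{-J}$,
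we get
$$
|z^{\nu(w)}u(z^{-J}w-w)|\le C\sum_{\gamma\ne0}|z\log z|^\gamma\,|u|_z
=o(1)\,|u|_z\qquad(z\to p),
$$
where the sum is finite. Therefore, at real points close to $p$ and off $D$, and
for $u$ of sign $\pm$,
\begin{equation}\label{eqLocal}
\pm{\rm Re}\,\eta_p(u)\ge\tfrac12|u|_z^2,\qquad
|\eta(u)|\le C_\eta|u|_z^2\quad\mbox{for each }\eta\in\cD_p.
\end{equation}

Now we glue. The sheaf ${\mathfrak b}\cO_{\widetilde Y}$ is relatively ample. By
the theorem of Grauert and Remmert, for large $N$ the sheaves
${\mathfrak b}^{N}\widetilde\cV$ and ${\mathfrak b}^{2N}\cD$ are generated near
$\pi^{-1}(0)$ by finitely many sections $v_i$ and $\eta_j$ respectively. We may
take them real. At real points, $\theta=\sum b_i^2$ is nonnegative and generates
${\mathfrak b}^2\cO_{\widetilde Y}$. Write $\theta^N\eta_p$ as a combination of
the $\eta_j$, and let $a_j$ be the real parts of the coefficients. By
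(\ref{eqLocal}), near $p$ we have
\begin{equation}\label{eqGlue}
\pm\sum a_j\,\eta_j(u)\ge c\sum|\eta_j(u)|.
\end{equation}
This condition is convex in $(a_j)$. Let $K$ be the set of real points of
$\pi^{-1}(0)$, a compact subset of a real projective space. A partition of unity
gives continuous functions $a_j$ satisfying (\ref{eqGlue}) at the real points off
$D$ near $K$.

Up to decreasing $c$, the inequality survives uniformly small changes of the
$a_j$. By the Stone--Weierstrass theorem we may therefore take
$a_j=P_j(b_0,b_1,\dots)/\theta^{N'}$, with real forms $P_j$ of degree $2N'$. The
section $\eta=\sum P_j(b_0,b_1,\dots)\eta_j$ then satisfies
$\pm\eta(u)\ge c\,\theta^{N'}\sum|\eta_j(u)|$.

By the Nullstellensatz, a power of $h$ lies in ${\mathfrak b}$, and a power of $h$
multiplies each $v_i\otimes v_i$ into ${\mathfrak b}^{2N}\cD$. Hence
$\sum u(v_i)^2\le\pm Ch^{-2N''}\eta(u)$ for some $N''$. Finally, the
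$v_i\otimes v_j$ generate $\cV\otimes\cV$ on $Y^\circ$, and $\pi_*\cD$ is
coherent. So $Ch^{-2N''}\eta$ is a combination of them with coefficients in
$(\cA/\gp)[1/h]$. Symmetrize these coefficients and lift them to $\cA[1/h]$.
\end{proof}

The value $v(y)$ of a section of $\cV$ is a germ of a vector function at $y$. By
Lemma~\ref{lmHorn} we can define a vector function on a horn by
$$
\hat v(y+t)=v(y)(y+t).
$$
Locally $\hat v$ is a combination of sections of $\cF$ whose coefficients are
holomorphic functions on $\CC^e$. The next lemma approximates $\hat v$ by a
meromorphic germ.

\begin{lemma}\label{lmApprox}
Let $\cF\subset\cW=\sum\cO s_i$ with $s_i\in\cA^m$. Let $v$ be a real moderate
section and let $l\ge1$. There is an $r\in\sum\cA[1/h]s_i$ such that
$\hat v-r\in\gp^l\cW$ at the points of $Y^\circ$ and, at the real points of some
horn,
$$
|\langle u,\hat v-r\rangle|\le\Lambda|t|^l\|u\|_s\qquad(u\in\RR^m).
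$$
\end{lemma}

\begin{proof}
The function $\hat v\circ\Psi$ is holomorphic for $z\notin D$. By (F3), its
restriction to a generic transversal disc, with $\tau$ fixed, has moderate growth
and so is meromorphic. Apply Baire's theorem to the Laurent coefficients. It
follows that $\hat v\circ\Psi$ has a pole of finite order along each component of
$\{z\in D\}$. By Hartogs' theorem, $(h\circ\pi)^N\,\hat v\circ\Psi$ is holomorphic
near $\pi^{-1}(0)\times\{0\}$ for some $N$. Consequently the Taylor coefficients
of $\hat v$ with respect to $t$ lie in $\cA':=(\cA/\gp)[1/h]$.

Since $Y^\circ$ is unramified over $\CC^e$, Taylor expansion in $t$ gives
isomorphisms $\cA[1/h]/\gp^{l'}\cong\cA'[t]/(t)^{l'}$. By the Artin--Rees lemma
choose $l'$ with $\cW\cap\gp^{l'}\cO^m\subset\gp^l\cW$. There is an
$r'\in\cA[1/h]^m$ with $\hat v-r'\in\gp^{l'}\cO^m$ along $Y^\circ$. As $\hat v$ is
a section of $\cW$, the vector $r'$ lies in $\cW+\gp^{l'}\cO^m$ at every point off
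$\{h=0\}$. By the Nullstellensatz, $r'$ is congruent modulo
$\gp^{l'}\cA[1/h]^m$ to some $r\in\sum\cA[1/h]s_i$. Then
$\hat v-r\in\gp^l\cW$ along $Y^\circ$.

The meromorphic function $(\hat v-r)\circ\Psi$ has poles only on $\{z\in D\}$.
Elsewhere it is a section of the coherent sheaf generated by the
$\tau^\gamma(s_i\circ\Psi)$ with $|\gamma|=l$. After multiplication by a power of
$h\circ\pi$, it is a section of this sheaf near the compact set
$\pi^{-1}(0)\times\{0\}$. This gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thSheaf}]
Suppose that the ideal of admissible elements is proper, and let $\gp$ be a
minimal prime over it. Then $h\rho^{l_0}$ is admissible for some $h\notin\gp$ and
$l_0\ge1$. We may assume that $h$ has the properties required above. So there are
$s$, $\cW$ and $\beta$ with
\begin{equation}\label{eqOld}
\rho^{2l_0}\|u\|_s^2\le\pm h^{-2}\beta(u,u)\qquad(u\in U_\eps^\pm).
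\end{equation}
Put $l=2al_0$, with $a$ from Lemma~\ref{lmHorn}. Take $v_i$ and $c_{ij}$ from
Lemma~\ref{lmGeneric}. Let $r_i$ correspond to $v_i$ by Lemma~\ref{lmApprox}, and
put $\beta_1=\sum c_{ij}r_ir_j^T$. We claim that
\begin{equation}\label{eqNew}
\tfrac12\|u\|_r^2\le\pm\beta_1(u,u)+\Lambda\rho^{2l_0}\|u\|_s^2
\qquad(u\in U_\eps^\pm).
\end{equation}

One has $\|u\|_r\le\Lambda\|u\|_s$ and $|\beta_1(u,u)|\le\Lambda\|u\|_s^2$. So,
outside of any given horn, (\ref{eqNew}) follows from $1\le\Lambda\rho$.

Let $\eps=y+t$ be a real point of a horn. The function
$w\mapsto\langle u,w(\eps)\rangle$ on $\cF_y$ has sign $\pm$, since the extension
of germs to a ball about $y$ commutes with $\sigma$ and $*$. By
Lemma~\ref{lmGeneric}, the quadratic form
$$
\xi\mapsto\pm\sum c_{ij}(y)\xi_i\xi_j-\sum\xi_i^2
$$
is nonnegative at $\xi_i=\langle u,\hat v_i(\eps)\rangle$. By
Lemma~\ref{lmApprox}, its value at $\xi_i=\langle u,r_i(\eps)\rangle$ is at least
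$-\Lambda|t|^l\|u\|_s^2$. Here $|t|^l\le C\rho^{2l_0}$. Moreover
$|c_{ij}(\eps)-c_{ij}(y)|\le\Lambda|t|$. So in a sufficiently thin horn,
replacing $c_{ij}(y)$ by $c_{ij}(\eps)$ changes the value by at most
$\frac12\sum\xi_i^2$. This proves (\ref{eqNew}).

Let $\cW'\subset\cW$ consist of the germs which lie in
$\sum\cO r_i+\gp^l\cW$ at all nearby points off $\{h=0\}$. It is the saturation
of a coherent sheaf with respect to $h$, so it is coherent. Let $s'$ be real
generators of it.

We check that $\cF\subset\cW'$. Let $w$ be a local section of $\cF$. At points
outside of $Y$ there is nothing to prove. Near a point of $Y^\circ$ write
$w|_{Y^\circ}=\sum a_iv_i$, where the $a_i$ are holomorphic functions on $\CC^e$.
Then $w=\sum a_i\hat v_i$, which lies in $\sum\cO r_i+\gp^l\cW$.

By the definition of $\cW'$ and the Nullstellensatz,
$$
\|u\|_{s'}^2\le\Lambda\bigl(\|u\|_r^2+\rho^{2l_0}\|u\|_s^2\bigr).
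$$
By (\ref{eqOld}) and (\ref{eqNew}), a suitable matrix
$\beta_2=\beta_1+Ch^{-2N}\beta$ satisfies
$$
\pm\beta_2(u,u)\ge\tfrac12\|u\|_r^2+\rho^{2l_0}\|u\|_s^2
\ge\Lambda^{-1}\|u\|_{s'}^2\qquad(u\in U_\eps^\pm).
$$
Multiply $\beta_2$ by a large constant and by an even power of $h$, so that it
becomes analytic and vanishes on $\{h=0\}$. We see that a power of $h$ is
admissible. This contradicts $h\notin\gp$. So $1$ is admissible, and
Lemma~\ref{lmIdeal} finishes the proof.
\end{proof}

\section{The complex and the real index as the rank and the signature}

We return to the map $f$ and the 1-form $\omega$ of Section~1.

\begin{theorem}\label{thMain}
There is a family $Q_\eps$ of real symmetric $L\times L$-matrices, analytic in
$\eps\in(\RR^k,0)$, such that for every small real $\eps$, including the points
of the discriminant:\newline
1) $\displaystyle\rk Q_\eps=\sum_{P\in V_{\CC,\eps}}\ind^{\rm rad}_{\CC,P}\omega
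=L-\sum_{P\in V_{\CC,\eps}}\mu_P$;\newline
2) $\displaystyle\sgn Q_\eps=\sum_{P\in V_\eps}\ind_P\omega
=\ind_0\omega+\chi(V_\eps)-1$.\newline
One can take $Q_\eps=Q'\oplus S_\eps$, where $Q'$ is constant and nondegenerate,
and $S_\eps$ is a $\mu\times\mu$-matrix, independent of $\omega$, with
\begin{equation}\label{eqHermite}
\rk S_\eps=\dim H^d(V_{\CC,\eps}),\qquad\sgn S_\eps=\chi(V_\eps)-1.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{prIneq} there is a diagonal matrix $Q'$ of size $L-\mu$, with
entries $\pm1$, whose signature is $\ind_0\omega$. By Proposition~\ref{prSum} it
suffices to find $S_\eps$.

Let $f:X\to B$ be a good Stein representative, invariant under conjugation. The
sheaf $\cF=R^df_*\CC$ is constructible, is locally constant off $\Sigma$, and has
stalks $H^d(V_{\CC,\eps})$. Consider the Brieskorn module
$$
\cH=f_*\Omega^d_{X/B}\big/d\,f_*\Omega^{d-1}_{X/B}.
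$$
We use the following results of G.-M.~Greuel (\cite{G}; see also
\cite[Chapter~8]{L}). The sheaf $\cH$ is coherent. Off $\Sigma$ it is the bundle
with fibres $H^d(V_{\CC,\eps})$. Its fibre at the origin is
$\Omega^d_{V_\CC,0}/d\Omega^{d-1}_{V_\CC,0}$, and this space has dimension $\mu$.
Hence, after shrinking $B$, the sheaf $\cH$ is free of rank $\mu$. Choose a basis
of real $d$-forms $\phi_1,\dots,\phi_\mu$.

For a small ball $B'\subset B$, the manifold $f^{-1}(B')$ is Stein. So a class
$\xi\in H^d(f^{-1}(B'))$ is represented by a closed holomorphic $d$-form, unique
up to an exact one. This defines a map $\cF\to\cH\cong\cO^\mu$. If
$(w_1,\dots,w_\mu)$ is the image of $\xi$, then
$$
\langle\xi,\gamma\rangle=\sum_iw_i(\eps)\int_\gamma\phi_i
$$
for every subanalytic $d$-cycle $\gamma$ in $V_{\CC,\eps}$, whether or not this
level set is singular. So the vector $w(\eps)$ determines the germ of $\xi$ at
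$\eps$. Thus $\cF$ embeds in $\cO^\mu$ and satisfies (F1) and (F2).

The conjugation of $X$ induces $\sigma$. Since the basis is real, $*$ corresponds
to the composition of $\sigma$ with the conjugation of the coefficients. This
gives (F4).

Consider an arc in $B$ not contained in $\Sigma$. By (\ref{eqVan}), taken at the
centre of the arc, and by the local monodromy theorem \cite[Chapter~5]{L}, the
eigenvalues of the monodromy are roots of unity. Moderate growth is the regularity
of the Gauss--Manin connection \cite{G}. Explicitly, the periods of the $\phi_i$
are bounded on sectors, because the cycles can be taken in a subanalytic family,
whose volumes are bounded. The square of the determinant of the period matrix is
single-valued, so it has a zero of finite order at the centre. Hence the inverse
of the period matrix has moderate growth. This gives (F3).

Let $\beta$ be the matrix of Theorem~\ref{thSheaf}. By Proposition~\ref{prSum},
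$S=(-1)^d\beta$ satisfies (\ref{eqHermite}).
\end{proof}

For a deformation of a hypersurface singularity, with any number of parameters,
$S_\eps$ can be written down. The argument is a variant of the classical one
(\cite{Kh}; compare \cite{Sz}, \cite{T}).

\begin{proposition}\label{prHyp}
Let $f(x,\eps')=(F(x,\eps'),\eps')$ with $x\in\CC^{d+1}$, and write
$\eps=(\eps_1,\eps')$. On the free $\CC\{\eps'\}$-module
$\CC\{x,\eps'\}/(\partial F/\partial x)$ of rank $\mu$, the form
$$
S_\eps(\varphi,\psi)=-\sum\Res
\begin{bmatrix}
(F-\eps_1)^{d+1}\varphi\psi\,dx_1\wedge\dots\wedge dx_{d+1}\\
\partial F/\partial x_1,\ \dots,\ \partial F/\partial x_{d+1}
\end{bmatrix}
$$
satisfies {\rm(\ref{eqHermite})}. Here the formula for the rank holds for all
small complex $\eps$.
\end{proposition}

\begin{proof}
The form is an orthogonal sum over the critical points $P$ of $F(\cdot,\eps')$.
If $F(P,\eps')=\eps_1$, the summand vanishes, because $(F-\eps_1)^{d+1}$ lies in
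the Jacobian ideal at $P$ \cite{BS}. Otherwise the summand is nondegenerate. So
the rank is $\mu-\sum\mu_P=b(\eps)$.

Let $\eps$ be real. A real critical point with $F(P,\eps')\ne\eps_1$ contributes
$-\ind_Pd(F-\eps_1)^2$ to the signature, and conjugate pairs contribute $0$. Morse
theory for $(F-\eps_1)^2$ on the contractible real Milnor tube gives
$1=\chi(V_\eps)+\sum\ind_Pd(F-\eps_1)^2$, the sum being over these real points.
\end{proof}

\begin{remarks}
{\bf 1)} In general no single family satisfies both Theorem~\ref{thDet} and
Theorem~\ref{thMain}. For $f=x_1^2-x_2^2$ and $\omega=dx_1$, the number
(\ref{eqMain}) is $0$ for $\eps\ne0$ and $-1$ for $\eps=0$. A nondegenerate
family has constant signature.\newline
{\bf 2)} Theorem~\ref{thMain} is an existence statement. Unlike
Theorem~\ref{thDet} and Proposition~\ref{prHyp}, it gives no closed formula for
the matrices, and $\omega$ enters it only through the constant block.\newline
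{\bf 3)} The family $Q_\eps$ extends holomorphically to $(\CC^k,0)$. In the
situation of Proposition~\ref{prHyp} it can be chosen nondegenerate at all complex
$\eps\notin\Sigma$. We do not know whether this is possible for every {\bf icis}
with matrices of size $L$. With size $3L$ it is possible if the formula for the
rank is dropped. Indeed, with $E_L$ the identity matrix, the family
$$
\delta^2R_\eps\oplus\begin{pmatrix}Q_\eps&\delta E_L\\ \delta E_L&0\end{pmatrix}
$$
is nondegenerate for all complex $\eps\notin\Sigma$ and has signature
(\ref{eqMain}) for all real $\eps$.
\end{remarks}

\end{document}
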